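\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
  \newtheorem{lemma}[equation]{Lemma}
  \newtheorem{proposition}[equation]{Proposition}
  \newtheorem{theorem}[equation]{Theorem}
  \newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{remark}
  \newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQbar}{\overline{\mathbb Q}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\dabs}[1]{\lVert #1 \rVert}

\title[Hyper-K\"ahler height recurrences and Kawaguchi--Silverman]{Height recurrences on hyper-K\"ahler varieties and the Kawaguchi--Silverman conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
According to the Kawaguchi--Silverman conjecture, heights along a Zariski dense orbit of a self-map \(f\) grow at the exponential rate \(\lambda_1(f)\). Lesieutre and Satriano established this for surjective endomorphisms of hyper-K\"ahler varieties. We give a short proof of their theorem from Fujiki's relation, a count of sections, and an elementary lemma on sequences. It uses no eigendivisors, canonical heights or augmented base loci, and does not need the signature of the Beauville--Bogomolov form.
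\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let \(f : X \to X\) be a surjective endomorphism of a smooth projective variety over \(\QQbar\). Fix an ample divisor \(H\) and a logarithmic Weil height \(h_H \geq 1\) for it. Iterating \(f\) complicates both divisors and points, and each effect has an exponential rate. These are the \emph{first dynamical degree} of \(f\) and the \emph{arithmetic degree} of a point \(P \in X(\QQbar)\):
\[
\lambda_1(f) = \lim_{n \to \infty} \left( (f^n)^\ast H \cdot H^{\dim X-1} \right)^{1/n},
\qquad
\alpha_f(P) = \lim_{n \to \infty} h_H(f^n(P))^{1/n}.
\]
Neither the existence nor the value of these limits depends on the choices made~\cite{ks}. The following was formulated for all dominant rational maps; we state it for morphisms.

\begin{conjecture}[Kawaguchi--Silverman \cite{ks}]
\label{conj:ks}
For every \(P \in X(\QQbar)\) such that \(\{f^n(P) : n \geq 0\}\) is Zariski dense, the limit \(\alpha_f(P)\) exists and equals \(\lambda_1(f)\).
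\end{conjecture}

Among the settled cases are abelian varieties \cite{ks-jordan,silverman-ab} and smooth surfaces \cite{kawaguchi,mss}; the survey \cite{survey} lists many more. We are concerned with \emph{hyper-K\"ahler} varieties, those smooth projective \(X\) for which \(X(\CC)\) is simply connected and a symplectic form generates \(H^0(X,\Omega_X^2)\). Our purpose is to give a simpler proof of the main theorem of \cite{ls}.

\begin{theorem}[{Lesieutre--Satriano \cite[Theorem 1.2]{ls}}]
\label{thm:main}
Every surjective endomorphism of a hyper-K\"ahler variety over \(\QQbar\) satisfies Conjecture~\ref{conj:ks}.
\end{theorem}

The proof in \cite{ls} extends the method of Silverman \cite{silverman-k3} and Kawaguchi \cite{kawaguchi} for surfaces. A Perron--Frobenius theorem for cones supplies nef real eigendivisors \(D_+\) and \(D_-\) for \(f\) and \(f^{-1}\). The signature of the Beauville--Bogomolov form, Fujiki's relation and the volume theory of \(\RR\)-divisors show that \(D_+ + D_-\) is big. Canonical heights for \(D_\pm\) are then constructed and studied away from the augmented base locus of the sum. This bounds \(\alpha_f(P)\) from below, and a separate general theorem bounds it from above. The base locus can be bypassed with a weak form of Northcott's theorem (see \cite[\S 5]{survey}); this gives the simplest earlier proof that we know, and leaves the other steps in place.

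We work instead with the single sequence \(x_n = h_H(f^n(P))\), and estimate
\[
R_k = \limsup_{n \to \infty} \frac{x_{n+k} + x_{n-k}}{x_n}
\]
in two ways. By Cayley--Hamilton, \(x_n\) obeys a linear recurrence up to a bounded error. This implies that \(\alpha_f(P)\) exists, that it is at most \(\lambda_1(f)\), and that \(R_k\) grows with \(k\) at rate at most \(\alpha_f(P)\). On the other hand, Fujiki's relation yields explicit effective divisors which force \(R_k\) to grow at rate at least \(\lambda_1(f)\) when the orbit is dense. The theorem follows, with no distinction between the cases \(\lambda_1(f) = 1\) and \(\lambda_1(f) > 1\).

The canonical heights of \cite{ls} also control orbits that are not dense. Our argument recovers this consequence too.

\begin{proposition}
\label{prop:nondense}
Let \(f\) be an automorphism of a hyper-K\"ahler variety \(X\) over \(\QQbar\) with \(\lambda_1(f) > 1\). Outside some proper closed subset of \(X\), every non-periodic \(\QQbar\)-point \(P\) has \(\alpha_f(P) = \lambda_1(f)\).
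\end{proposition}

\begin{remark}[Sources of the method]
Three-term height inequalities obtained from Siu's bigness criterion, like Proposition~\ref{prop:threeterm} below, appear in work of Matsuzawa and Wang \cite{mw}, who build on earlier work of Wang, and of Xie \cite{xie}. There the inequality is iterated along the orbit, so that the visits of the orbit to the locus where it fails have to be controlled. In particular, Theorem~\ref{thm:main} can be deduced from Matsuzawa's theorem on generic orbits \cite[Theorem 2.2]{generic}, the dynamical Mordell--Lang theorem for \'etale maps \cite{bgt}, and Oguiso's computation of the higher dynamical degrees \cite{oguiso}. The first two of these can be replaced by the theorem of Song, Xie and Yang \cite{sxy}, whose proof uses canonical heights and a big sum of generalized eigendivisors.

The first assertion of Lemma~\ref{lem:sequence} is a version for sequences of \cite[Theorem 3]{ks-jordan}, and its proof uses the geometric-series estimate familiar from Tate's argument. Recurrences with bounded error also occur in \cite[Lemma 3.2]{sxy}. What we add is the two-sided bound \eqref{eq:ratio}. It allows the three-term inequality to be used at isolated times, so that density of the orbit is enough.
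\end{remark}

\section{Heights, sections, and recurrences with bounded error}

All varieties are defined over \(\QQbar\), and \(N^1(X)\) denotes the group of divisors modulo numerical equivalence. We use the standard description of \(\lambda_1(f)\), for a surjective endomorphism \(f\), as the spectral radius of \(f^\ast\) on \(N^1(X)_\RR\); see \cite[\S 2.1]{survey}. About heights we need only the following.

\begin{proposition}[{\cite[Theorem B.3.2]{hs}}]
\label{prop:heights}
Let \(X\) be a smooth projective variety. The Weil heights \(h_D : X(\QQbar) \to \RR\) of divisors \(D\) have these properties.
\begin{enumerate}
\item\label{ht:linear} Up to bounded functions, \(h_D\) is additive in \(D\), depends only on the linear equivalence class of \(D\), and satisfies \(h_{g^\ast D} = h_D \circ g\) for morphisms \(g : X \to X\).
\item\label{ht:positive} The function \(h_D\) is bounded below away from the base locus of \(\abs{D}\).
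\item\label{ht:northcott} If \(D\) is ample, any set of points over a fixed number field on which \(h_D\) is bounded is finite.
\end{enumerate}
\end{proposition}

Effective divisors will come from a special case of Siu's criterion \cite[Theorem 2.2.15]{lazarsfeld}. We recall the usual proof, which is a dimension count.

\begin{lemma}
\label{lem:siu}
Let \(A\) be an ample divisor and \(H\) a very ample divisor on a smooth projective variety of dimension \(d \geq 2\). If \(t > 0\) is rational and \(A^d > d\,t\,A^{d-1} \cdot H\), then a positive multiple of \(A - tH\) is linearly equivalent to an effective divisor.
\end{lemma}

\begin{proof}
Take a large integer \(l\) with \(lt \in \ZZ\), and choose \(lt\) distinct prime divisors in \(\abs{H}\). Vanishing on one of them imposes \(h^0(lA) - h^0(lA - H)\) conditions on the sections of \(lA\). By Serre vanishing and Riemann--Roch,
\begin{align*}
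h^0(lA - ltH) &\geq h^0(lA) - lt\left(h^0(lA) - h^0(lA-H)\right) \\
&= \frac{l^d}{d!}\left(A^d - d\,t\,A^{d-1}\cdot H\right) + O(l^{d-1}) > 0. \qedhere
\end{align*}
\end{proof}

For a polynomial \(p(T) = \sum c_j T^j \in \CC[T]\) and a sequence \(x = (x_n)_{n \geq 0}\), write \(p \cdot x\) for the sequence with \(n\)th term \(\sum c_j x_{n+j}\). This makes complex sequences into a \(\CC[T]\)-module.

\begin{lemma}
\label{lem:sequence}
Let \(x_n \geq 1\) be real numbers with \(x_n \to \infty\) and \(x_{n+1} \leq B x_n\) for a constant \(B\). Suppose that \(\chi \cdot x\) is bounded for some monic \(\chi \in \CC[T]\). Then \(\alpha = \lim x_n^{1/n}\) exists and is the modulus of a root of \(\chi\). Moreover, for each \(r > \alpha\) there is a constant \(C\) such that
\begin{equation}
\label{eq:ratio}
\limsup_{n \to \infty} \frac{x_{n+k}}{x_n} \leq C r^{\abs{k}} \qquad \text{for all } k \in \ZZ.
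\end{equation}
\end{lemma}

\begin{proof}
Let \(p\) be a monic divisor of \(\chi\) of least degree \(e\) such that \(p \cdot x\) is bounded. Then \(e \geq 1\), since \(x\) is unbounded. We claim that each root \(\mu\) of \(p\) satisfies
\begin{equation}
\label{eq:roots}
1 \leq \abs{\mu} \leq \liminf_{n \to \infty} x_n^{1/n}.
\end{equation}
The sequence \(y = \frac{p}{T-\mu} \cdot x\) is unbounded by minimality. It satisfies \(y_n = O(x_n)\), and \(\abs{y_{n+1} - \mu y_n} \leq b\) for some constant \(b\). If \(\abs{\mu} < 1\), this would give \(\abs{y_n} \leq \abs{y_0} + b/(1-\abs{\mu})\), which is impossible. If \(\abs{\mu} = 1\), the claim is clear. If \(\abs{\mu} > 1\), the numbers \(z_n = \abs{y_n} - b/(\abs{\mu}-1)\) satisfy \(z_{n+1} \geq \abs{\mu} z_n\), and one of them is positive. Hence \(\abs{\mu}^n = O(x_n)\), which proves \eqref{eq:roots}.

Let \(\alpha\) be the largest modulus of a root of \(p\), and let \(r > \alpha\). The column vectors \(v_n\) with entries \(x_n, \dots, x_{n+e-1}\) satisfy
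\[
v_{n+1} = M v_n + O(1),
\]
where \(M\) is the companion matrix of \(p\). Its eigenvalues have moduli in \([1,\alpha]\), so both \(M\) and \(M^{-1}\) have spectral radius less than \(r\). Thus, using the sup norm on vectors, there is a constant \(C_1\) with \(\dabs{M^k} \leq C_1 r^{\abs{k}}\) for all \(k \in \ZZ\).

Iterating the recurrence from \(v_0\) gives \(v_n = O(1 + r + \dots + r^n) = O(r^n)\). As \(r > \alpha\) was arbitrary, this and \eqref{eq:roots} show that \(x_n^{1/n} \to \alpha\). Finally, for fixed \(k \in \ZZ\), the difference \(v_{n+k} - M^k v_n\) stays bounded as \(n \to \infty\). Since \(\dabs{v_n} \leq B^{e-1} x_n\), we get
\[
x_{n+k} \leq C_1 B^{e-1} r^{\abs{k}} x_n + O_k(1).
\]
Dividing by \(x_n\) yields \eqref{eq:ratio} with \(C = C_1 B^{e-1}\).
\end{proof}

\section{Dense orbits on hyper-K\"ahler varieties: Theorem \ref{thm:main}}

Let \(X\) be a hyper-K\"ahler variety of dimension \(2m\), and \(f\) a surjective endomorphism of \(X\). Simple connectedness gives \(\Pic^0(X) = 0\), so every numerically trivial divisor is torsion in \(\Pic(X)\). The one substantial fact that we quote about \(X\) is Fujiki's relation, here with its positive constant absorbed into the quadratic form.

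\begin{proposition}[{\cite{fujiki}; see \cite[\S 23]{ghj}}]
\label{prop:fujiki}
There is a quadratic form \(q\) on \(N^1(X)_\RR\), positive on ample classes, with \(D^{2m} = q(D)^m\) for every class \(D\).
\end{proposition}

Write \(q(-,-)\) for the symmetric bilinear form with \(q(D,D) = q(D)\). Differentiating the relation at \(A\) in the direction \(D\) gives
\begin{equation}
\label{eq:polar}
A^{2m-1} \cdot D = q(A)^{m-1} q(A,D).
\end{equation}
The next lemma is well known.

\begin{lemma}
\label{lem:auto}
The map \(f\) is an automorphism, and \(f^\ast\) preserves \(q\).
\end{lemma}

\begin{proof}
The \(m\)th power \(\omega\) of the symplectic form trivializes the canonical bundle. As \(f\) is generically \'etale, \(f^\ast\omega\) is a nonzero constant multiple of \(\omega\), and so \(f\) is \'etale everywhere. Thus \(f\) is a connected finite covering of the simply connected space \(X(\CC)\), and it is an automorphism. For an ample class \(D\), the positive numbers \(q(f^\ast D)\) and \(q(D)\) now have the same \(m\)th power. The forms \(q \circ f^\ast\) and \(q\) therefore agree on a nonempty open set, hence everywhere.
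\end{proof}

Fix a very ample divisor \(H\) with a height \(h_H \geq 1\), and put \(H_k = (f^k)^\ast H\) for \(k \in \ZZ\).

\begin{proposition}
\label{prop:threeterm}
There are numbers \(t_k > 0\) and proper closed subsets \(Z_k \subset X\), for \(k \geq 1\), such that \(t_k^{1/k} \to \lambda_1(f)\) and
\[
h_H(f^k(Q)) + h_H(f^{-k}(Q)) \geq t_k\, h_H(Q) - O_k(1) \qquad \text{for all } Q \in X(\QQbar) \smallsetminus Z_k.
\]
\end{proposition}

\begin{proof}
Set
\[
a_k = q(H_k,H), \qquad t_k = \frac{a_{2k}}{2m\,a_k}.
\]
By \eqref{eq:polar}, \(a_k\) is a fixed positive multiple of the positive integer \(H_k \cdot H^{2m-1}\). So \(t_k\) is positive and rational, and the definition of the dynamical degree gives \(t_k^{1/k} \to \lambda_1(f)^2/\lambda_1(f) = \lambda_1(f)\).

Since \(f^\ast\) preserves \(q\), the ample divisor \(A = H_k + H_{-k}\) has \(q(A,H) = 2a_k\) and \(q(A) = 2a_0 + 2a_{2k}\). Using \eqref{eq:polar} again,
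\[
\frac{A^{2m}}{A^{2m-1} \cdot H} = \frac{q(A)}{q(A,H)} = \frac{a_0 + a_{2k}}{a_k} > 2m\,t_k.
\]
By Lemma~\ref{lem:siu}, a positive multiple of \(H_k + H_{-k} - t_k H\) is linearly equivalent to an effective divisor. Let \(Z_k\) be its support, and apply Proposition~\ref{prop:heights} (\ref{ht:linear}) and (\ref{ht:positive}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let \(P\) have dense forward orbit, and put \(x_n = h_H(f^n(P))\). We first check the hypotheses of Lemma~\ref{lem:sequence}. The points \(f^n(P)\) are distinct and defined over one number field, so \(x_n \to \infty\) by Proposition~\ref{prop:heights} (\ref{ht:northcott}). For a large integer \(c\) the divisor \(cH - f^\ast H\) is very ample, so \(h_H \circ f \leq c\,h_H + O(1) \leq B h_H\) for some \(B\). Lastly, let \(\chi = \sum c_j T^j \in \ZZ[T]\) be the characteristic polynomial of \(f^\ast\) on \(N^1(X)\). By Cayley--Hamilton, \(\sum c_j H_j\) is numerically trivial, hence torsion in \(\Pic(X)\). Its height is then bounded, and so \(\chi \cdot x\) is bounded.

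The lemma shows that \(\alpha_f(P)\) exists and is the modulus of an eigenvalue of \(f^\ast\). In particular, \(\alpha_f(P) \leq \lambda_1(f)\).

Now let \(r > \alpha_f(P)\), and let \(C\) be as in \eqref{eq:ratio}. For each \(k \geq 1\), density gives infinitely many \(n\) with \(f^n(P) \notin Z_k\). Applying Proposition~\ref{prop:threeterm} at these points, we find
\begin{equation}
\label{eq:squeeze}
t_k \leq \limsup_{n \to \infty} \frac{x_{n+k} + x_{n-k}}{x_n} \leq 2C r^k.
\end{equation}
Taking \(k\)th roots and letting \(k \to \infty\) gives \(\lambda_1(f) \leq r\). Hence \(\lambda_1(f) \leq \alpha_f(P)\).
\end{proof}

\section{Orbits that need not be dense: Proposition \ref{prop:nondense}}

The remaining statement comes from observing that one value of \(k\) serves for all points.

\begin{proof}[Proof of Proposition \ref{prop:nondense}]
In checking the hypotheses of Lemma~\ref{lem:sequence} we used only that \(P\) is not periodic, and neither \(B\) nor \(\chi\) depended on \(P\). Choose \(r\) with \(1 < r < \lambda_1(f)\) such that no root of \(\chi\) has modulus in \([r,\lambda_1(f))\). Every non-periodic \(P\) with \(\alpha_f(P) \neq \lambda_1(f)\) then has \(\alpha_f(P) < r\). Since \(\chi\) has finitely many monic divisors, only finitely many matrices \(M\) arise in the proof of the lemma, so \eqref{eq:ratio} holds with the same \(C\) for all these points. Fix \(k\) with \(t_k > 2Cr^k\). We show that each such \(P\) lies in \(Z_k\).

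As \eqref{eq:squeeze} cannot hold, we have \(f^n(P) \in Z_k\) for all large \(n\). Thus \(f^n(Y) \subseteq Z_k\) for large \(n\), where \(Y\) is the closure of the forward orbit of \(P\). The descending chain of closed sets \(f^n(Y)\) stabilizes, and \(f\) is injective, so \(f(Y) = Y\). Therefore \(P \in Y \subseteq Z_k\).
\end{proof}

\end{document}
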